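\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}[1]{[\![#1]\!]}

\title{A semi-discrete scheme for the stochastic Landau--Lifshitz equation converges for spatially rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the linearly implicit scheme of Alouges, de Bouard and Hocquet converges in law, up to a subsequence, for noises that have no derivative in space. In any dimension, the result covers every H\"older continuous covariance and every spatially homogeneous noise of finite variance. Finite variance is necessary when the three components of the noise are independent and identically distributed. The existence of global martingale solutions for these noises follows.
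\end{abstract}

{\small\textit{Mathematics Subject Classification---} Primary 60H15, 35K55, 65M12; Secondary 82D45}

\section{Introduction}

At positive temperature, the magnetization $m$ of a ferromagnet occupying a domain $D$ is subject to a random field \cite{Brown}. If only the exchange energy is kept and the damping is set to one, the It\^o form of the model is
\begin{equation}\label{SLL}
\mathrm{d}m=\big(\Delta m+|\nabla m|^2m+m\times\Delta m+I(m)\big)\dd t+m\times G\dd W,\qquad |m|=1,
\end{equation}
with Neumann boundary conditions and $m(0)=m_0$. Here $W=\sum_i\beta_ie_i$ is a cylindrical Wiener process on $L^2(D)^3$, the operator $G$ describes the spatial correlations, $G_i=Ge_i$, and
\[
I(m)=\frac12\sum_i(m\times G_i)\times G_i
\]
is the It\^o correction. Thermal noise has very short correlations, so one would like to assume as little regularity on $G$ as possible.

In dimension three, martingale solutions were constructed by Brze\'zniak, Goldys and Jegaraj \cite{BGJ} for a noise coefficient in $L^\infty\cap W^{1,3}$. Alouges, de Bouard and Hocquet \cite{ABH} extended the tangent plane scheme of \cite{A08} to \eqref{SLL}. They proved that it converges in law along a subsequence if $G$ is Hilbert--Schmidt from $L^2$ into $H^2$. The finite element schemes of \cite{BBNP,GLT}, and the recent scheme of \cite{LMR} for the harmonic map flow, are analysed for coefficients that are at least Lipschitz. Rates of convergence are known in dimension one for smooth noise \cite{Dunst,Soe}. For the harmonic map flow there is also a theory of Struwe solutions in dimension two \cite{Hoc}, and a local theory with white noise in dimension one \cite{BGHZ}.

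The global results above rest on an estimate of the Dirichlet energy, to which It\^o's formula contributes the term $\sum_i\|m\times\nabla G_i\|_{L^2}^2$. They therefore need a full derivative of the noise. The $L^2$ estimate, which replaces the energy estimate for the linear heat equation, is empty here because $|m|=1$.

In this paper we remove the derivative, without changing the scheme of \cite{ABH}. We write $m=quq^{-1}$, where the quaternion field $q$ approximately solves a stochastic heat equation. The equation for $u$ then contains no noise. We estimate the Dirichlet energy of $u$ with a random weight, built from a square function of $q$, which compensates for the fact that $\nabla q$ is unbounded. To our knowledge, even the existence of solutions is new in dimension three for such noises.

Removing the noise by a rotation is the Doss--Sussmann method of \cite{GLT}, where the rotation is only as regular as $G$. Subtracting a stochastic convolution is the idea of \cite{DD}. Our formula for $q$ is a parametrix with frozen coefficients, in the spirit of \cite{FG,OW}.

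\paragraph{Notation.}
The set $D\subset\R^d$, $d\ge1$, is a bounded domain with smooth boundary or a rectangular box. We write $(\cdot,\cdot)$ for the inner product of $L^2(D)$, $\|\cdot\|_p$ for the norm of $L^p(D)$, and $\Pi_m$ for the orthogonal projection of $\R^3$ onto $m^\perp$. Given $T>0$ and $N\ge1$, we set $\tau=T/N$, $t_n=n\tau$ and $\xi^n=GW(t_{n+1})-GW(t_n)$. The conditional expectation given $\mathcal F_{t_n}$ is $\E_n$. The symbol $\delta$ denotes the forward difference in the first time index, and a bar the $\theta$-average: $\delta q^n=q^{n+1}-q^n$ and $\bar q^n=q^n+\theta\,\delta q^n$.

Let $L=-\Delta$ with Neumann conditions. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $S_k=\chi(4^{-k}L)$, $P_k=S_k-S_{k-1}$. We identify $G$ with the function $x\mapsto(G_i(x))_i$, with values in $\ell^2(\mathbb N;\R^3)$. Thus $|G(x)|^2$ is the variance of $GW(1)$ at $x$. Constants, including those implicit in $\lesssim$, depend only on $D,T,\theta,\chi,G,m_0$ and on integrability exponents.

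\section{Main result}

Fix $\theta\in(\frac12,1]$ and $m_0\in H^1(D;\mathbb S^2)$. Our assumption on the noise is
\begin{equation}\label{H}
\|G\|_\infty^2+\sum_{k\ge1}\|P_kG\|_\infty^2<\infty .
\end{equation}

\paragraph{Algorithm \cite{ABH}.}
{\itshape Let $m^0=m_0$. Given $m^n$, put $A^n=m^n\times\xi^n$, and find $v^n\in H^1(D)^3$, pointwise orthogonal to $m^n$, such that
\begin{equation}\label{scheme}
\Big((\mathrm{Id}-m^n\times)\big(v^n-A^n-\tau I(m^n)\big),\varphi\Big)+2\tau\big(\nabla(m^n+\theta v^n),\nabla\varphi\big)=0
\end{equation}
for all $\varphi\in H^1(D)^3$ pointwise orthogonal to $m^n$. Then set $m^{n+1}=(m^n+v^n)/|m^n+v^n|$.}

\medskip
The Lax--Milgram theorem gives a unique $v^n$, and $m^{n+1}\in H^1(D;\mathbb S^2)$. By penalizing the orthogonality constraint, one sees that $v^n$ is a Borel function of $(m^n,\xi^n)$. Hence the process $m_N(t)=m^n$, $t\in[t_n,t_{n+1})$, is adapted.

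For a path $m\in L^2(0,T;H^1(D;\mathbb S^2))$ and $\varphi\in C^\infty(\bar D)^3$, we write
\[
\Lambda(m;t,\varphi)=\int_0^t\Big[-(\nabla m+m\times\nabla m,\nabla\varphi)+\big(|\nabla m|^2m+I(m),\varphi\big)\Big]\dd s .
\]

\begin{definition}\label{def}
A martingale solution of \eqref{SLL} consists of a filtered probability space, a cylindrical Wiener process $\tilde W$, and an adapted process $\tilde m$ with paths in $C([0,T];L^2(D)^3)\cap L^2(0,T;H^1(D;\mathbb S^2))$, such that almost surely, for all $t\in[0,T]$ and $\varphi\in C^\infty(\bar D)^3$,
\[
(\tilde m(t)-m_0,\varphi)=\Lambda(\tilde m;t,\varphi)+\int_0^t(\tilde m\times G\dd\tilde W,\varphi).
\]
\end{definition}

The drift is understood weakly because the noise is rough. For the noises of \cite{ABH}, the estimates of that paper show in addition that the drift of the limit is square integrable.

\begin{theorem}[Convergence of the algorithm]\label{main}
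Assume \eqref{H}. From every subsequence of $(m_N)$ one can extract a further subsequence with the following property. There exist a martingale solution $\tilde m$ of \eqref{SLL} and processes $\tilde m_N$ on the same probability space, with the same laws as $m_N$, such that
\[
\tilde\E\sup_{0\le t\le T}\|\tilde m_N(t)-\tilde m(t)\|_p^p\longrightarrow0\qquad\text{for all }1\le p<\infty .
\]
Moreover, $\|\nabla m_N(t)\|_2$ is bounded in probability uniformly in $N$ and $t$. In particular, for every $t$, $\tilde m(t)\in H^1$ almost surely.
\end{theorem}

The second theorem shows how large the class \eqref{H} is.

\begin{theorem}[Admissible noises]\label{noises}
Condition \eqref{H} holds in each of the following cases.
\begin{itemize}
\item[(a)] $|G(x)-G(y)|\le\varpi(|x-y|)$, where $\varpi$ is concave, nondecreasing and $\int_0^1\varpi(s)^2\frac{\mathrm ds}{s}<\infty$.
\item[(b)] The noise is homogeneous with finite variance: $\sum_iG_i(x)\cdot G_i(y)=\mathcal C(x-y)$ for some continuous positive definite function $\mathcal C$ on $\R^d$.
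\end{itemize}
Conversely, let $G$ act on each of the three components by the same bounded operator of $L^2(D)$. Suppose that there is a martingale solution, where $I(\tilde m)$ may be replaced by any progressively measurable process with paths in $L^1((0,T)\times D)$. Then $G$ is Hilbert--Schmidt on $L^2(D)^3$.
\end{theorem}

Case (a) contains every H\"older exponent. It contains the hypothesis of \cite{ABH}, since $H^2(D;\ell^2)\subset C^{1/2}(\bar D;\ell^2)$ for $d=3$. Case (b) contains, for instance, the spectral density $(1+|\omega|)^{-d}\log^{-2}(e+|\omega|)$, for which $GW(1)$ lies in no $H^s$ with $s>0$. For three independent copies of a homogeneous noise with bounded spectral density, the two theorems give a complete answer: solutions exist if and only if the variance is finite, and the scheme then converges in the sense of Theorem~\ref{main}.

\begin{remark}
One may ask whether Theorem~\ref{main} holds for every Hilbert--Schmidt operator $G$ on $L^2(D)^3$. We do not settle this for inhomogeneous noise. For example, \eqref{H} excludes a coefficient that jumps across a hypersurface. We also use the regularity of $\partial D$, through \eqref{bern} below, whereas \cite{ABH} only needs Sobolev embeddings.
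\end{remark}

Section~\ref{sec:frame} constructs the field $q$, and Section~\ref{sec:energy} proves the energy estimate for $u$. Section~\ref{sec:tight} establishes tightness, together with the convergence of the drift. Section~\ref{sec:limit} completes the proof of Theorem~\ref{main}, and Section~\ref{sec:noises} proves Theorem~\ref{noises}.

\section{A moving frame}\label{sec:frame}

We shall use the following known bounds.

\begin{lemma}\label{lem:kernel}
There is an integer $\bar n$ such that, if $F$ is smooth on $[0,\infty)$ and vanishes on $[8,\infty)$, the kernel $\mathcal K$ of $F(4^{-k}L)$, $k\ge0$, satisfies
\begin{equation}\label{kernel}
|\mathcal K(x,y)|\lesssim\|F\|_{C^{\bar n}}\,2^{kd}(1+2^k|x-y|)^{-2d-2}.
\end{equation}
Moreover,
\begin{equation}\label{bern}
\|\nabla^aS_kg\|_\infty\lesssim2^{ak}\|g\|_\infty,\qquad 0\le a\le3 .
\end{equation}
\end{lemma}

Estimate \eqref{kernel} is the kernel bound of \cite[Theorem 3.4]{CKP} and \cite[Section 3]{KP}, applied to the even function $s\mapsto F(s^2)$. It holds because the Neumann heat kernel satisfies Gaussian and H\"older bounds. It implies $\|L^jS_kg\|_\infty\lesssim_j4^{jk}\|g\|_\infty$. Then \eqref{bern} follows from the $W^{2,p}$ and Schauder estimates for the Neumann problem on balls of radius $2^{-k}$, after even reflection if $D$ is a box. The resulting operator bounds extend to Hilbert-valued functions.

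\paragraph{Quaternions.}
We identify $\R^3$ with the imaginary quaternions, so that $xy=-x\cdot y+x\times y$. For $q\in\HH\setminus\{0\}$, the map $x\mapsto qxq^{-1}$ is a rotation. For $h\in\HH$ we have $[h,x]:=hx-xh=2(\operatorname{Im}h)\times x$. If $u\in\mathbb S^2$ and $J=u\times$, then $u^2=-1$ and
\begin{equation}\label{alg1}
[h(1-u),u]=(1+J)[h,u],\qquad (1-J)(1+J)=2\ \text{ on }u^\perp .
\end{equation}
We also use elements $Q=Q'+\ii Q''$ of $\HH\otimes\mathbb C$, where $\ii$ commutes with $\HH$. For $h\in\HH$, put $Q\star h=Q'+Q''h$. With $\mu=1-\ii$, one checks that
\begin{equation}\label{alg2}
(\mu Q)\star u=(Q\star u)(1-u),\qquad u\in\mathbb S^2 .
\end{equation}
Formally, the noise and the second derivatives of $q$ disappear from the equation for $u=q^{-1}mq$ if $\mathrm dq=\Delta q\,(1-u)\dd t-\frac12(\circ\, G\dd W)q$. For frozen $u$, identity \eqref{alg2} turns this into a complex heat equation. This motivates the construction below.

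\paragraph{The discrete heat semigroup.}
Fix a large integer $k_0$, put $\lambda=4^{k_0}$, and let $N$ be so large that $\tau\lambda\le1$. Let $k_1$ be the largest integer with $\tau4^{k_1}\le1$, and $k_2$ the smallest with $2^{k_2}\ge\tau^{-3}$. Until Section~\ref{sec:noises}, $P_{k_0}$ stands for $S_{k_0}$, and $k$ ranges over $k_0\le k\le k_2$ unless stated otherwise. Implicit constants do not depend on $k_0$ or $N$. We set
\[
\eps=2^{-k_0/4}+\tau^{1/4},\qquad \tau_k=\tau+4^{-k},\qquad \eta_k=\frac{\tau}{\tau_k}=\frac{\tau4^k}{1+\tau4^k}.
\]
Let $\mathfrak s(x)=(1+\theta\mu x)^{-1}$ and $\mathfrak r(x)=1-\mu x\,\mathfrak s(x)$. Define $U_0=0$ and $U_l=(\mathfrak r^{l-1}\mathfrak s)(\tau(L+\lambda))$ for $l\ge1$. Then
\begin{equation}\label{Ueq}
\delta U_l=\tau\mu(\Delta-\lambda)\bar U_l+\one_{l=0}\,\mathrm{Id},\qquad l\ge0 .
\end{equation}
For $x\ge0$ and $j\ge0$,
\begin{gather*}
1-|\mathfrak r(x)|^2=\frac{2x+2(2\theta-1)x^2}{1+2\theta x+2\theta^2x^2}\gtrsim\frac{x}{1+x},\\
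|x^j\partial_x^j(\mathfrak r-1)|+|x^j\partial_x^j(\mathfrak s-1)|\lesssim_j\frac{x}{1+x},\qquad |x^j\partial_x^j\mathfrak s|\lesssim_j\frac1{1+x}.
\end{gather*}
On a neighbourhood of the spectral support of $P_k$, the operator $L+\lambda$ is comparable to $4^k$. Leibniz' rule and \eqref{kernel} therefore give a constant $c>0$ such that, with $w_k(l)=(1-\eta_k)e^{-c\eta_kl}$,
\begin{equation}\label{Ubound}
\|\delta^{a'}U_lP_kg\|_\infty\lesssim\eta_k^{a'}w_k(l)\|P_kg\|_\infty,\qquad
\|(U_1-\mathrm{Id})P_kg\|_\infty\lesssim\eta_k\|P_kg\|_\infty
\end{equation}
for $l\ge1$ and $0\le a'\le2$. We have $w_k\le1$ and $\tau\sum_{l\ge0}w_k(l)\lesssim4^{-k}$. Hence, for any $\alpha_k\ge0$,
\begin{equation}\label{schur}
\tau\sum_{l\ge0}\Big(\sum_k2^k\alpha_kw_k(l)\Big)^2\lesssim\sum_{k,k'}2^{-|k-k'|}\alpha_k\alpha_{k'}\lesssim\sum_k\alpha_k^2 .
\end{equation}

\paragraph{Construction of the frame.}
We define the fields $q^n$ and a stopping time $\nu\ge1$ by induction, starting from $q^0=1$. If $j<\nu$, let
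\[
u^j=(q^j)^{-1}m^jq^j,\qquad u_k^j=S_ku^j,\qquad f^j=-\tfrac12\xi^jq^j .
\]
If $j\ge\nu$, let these three quantities be zero. For $l\ge j$, put
\[
Q_k^{l,j}=U_{l-j}P_kf^j,\qquad z_k^{l,j}=Q_k^{l,j}\star u_k^j,
\]
and for $l>j$, put
\[
b_k^{l,j}=\big(\nabla z_k^{l,j},\ \nabla z_k^{l+1,j},\ \tau^{-1/2}\delta z_k^{l,j}\big).
\]
For any of these arrays we write $X^{l|n}=\sum_{j<n}X^{l,j}$ when $l\ge n$. This variable is $\mathcal F_{t_n}$-measurable. When the index $k$ is omitted from $Q$, $z$ or $b$, it is summed over. We define
\[
q^n=1+z^{n|n}.
\]
Finally, $\nu$ is the first $n\le N$ such that either $\|f^{n-1}\|_{2d}>1$, or the inequality
\begin{equation}\label{good}
\|X_k^{l|n}\|_\infty\le\gamma_k\,e^{-c\eta_k(l-n)/4},\qquad \gamma_k:=2^{k/24}(1-\eta_k)^{1/2}=2^{k/24}2^{-k}\tau_k^{-1/2},
\end{equation}
fails for some $k$, some $l\ge n$ and some $X_k\in\{b_k,\,2^{-k}\nabla b_k,\,2^kz_k,\,2^kQ_k\}$. If there is no such $n$, then $\nu=\infty$.

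For $n<\nu$, \eqref{good} gives
\begin{equation}\label{qsmall}
\|q^n-1\|_{C^{1/2}}\lesssim\sum_k2^{-k/2}\gamma_k\lesssim2^{-k_0/4}.
\end{equation}
We take $k_0$ so large that the left-hand side is at most $\frac12$. Then $q^n$ is invertible and the induction is well defined. Each $q^n$ is smooth and satisfies the Neumann condition, because $z_k^{l,j}$ is a finite sum of products of Neumann eigenfunctions.

The two quantities that enter the energy estimate are
\[
B^n=1+|\nabla q^n|+|\nabla q^{n+1}|+\tau^{-1/2}|\delta q^n|,\qquad Y^n=\tau\sum_{l=n}^N|b^{l|n}|^2 .
\]

\begin{proposition}\label{pro:frame}
The frame has the following properties.
\begin{itemize}
\item[(i)] $\PP(\nu\le N)\lesssim2^{-k_0}+\tau$.
\item[(ii)] If $n<\nu$, then $\|Y^n\|_{W^{1,\infty}}\lesssim\eps$. If $n+1<\nu$, then $\sqrt\tau\,\|B^n\|_\infty\lesssim\eps$.
\item[(iii)] At every point of $D$,
\[
\E_nY^{n+1}\le Y^n-\tau|b^{n|n}|^2+C\tau,\qquad \E_n(B^n)^2\lesssim1+|b^{n|n}|^2,\qquad \E(B^n)^4\lesssim1 .
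\]
\item[(iv)] For fixed $k_0$, $\ \sum_{n<N}\E\big(\|\delta q^n-f^n\|_2^2+\tau\|\nabla\delta q^n\|_2^2\big)\to0$ as $N\to\infty$.
\item[(v)] For fixed $k_0$,
\[
\E\max_{n\ne n'}\frac{\|q^{n'}-q^n\|_2}{|t_{n'}-t_n|^{1/8}}\lesssim1,\qquad \lim_{K\to\infty}\sup_{N,n}\E\|\nabla(1-S_K)q^n\|_2^2=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
If $X^j=\sum_iX_i^j(\beta_i(t_{j+1})-\beta_i(t_j))$ with $\mathcal F_{t_j}$-measurable coefficients, write $\sd{X^j}^2=\sum_i|X_i^j|^2$. When $\sd{X^j}\le\alpha_j$ with deterministic $\alpha_j$, the Burkholder--Davis--Gundy inequality reads
\begin{equation}\label{bdg}
\Big\|\max_n\Big|\sum_{j<n}X^j\Big|\Big\|_{L^p(\Omega)}\lesssim\Big(\tau\sum_j\alpha_j^2\Big)^{1/2}.
\end{equation}
Put $\sigma_{k_0}=1$ and $\sigma_k=\|P_kG\|_\infty+2^{-k/2}$ for all $k>k_0$. By \eqref{H}, $\sum_k\sigma_k^2\lesssim1$. For $j<\nu$, \eqref{kernel} and \eqref{qsmall} give $\|P_k(Gq^j)-(P_kG)q^j\|_\infty\lesssim2^{-k/2}$. Hence $\sd{P_kf^j}\lesssim\sigma_k$ and $\sd{f^j}+\sd{S_kf^j}\lesssim1$ for all $k\ge k_0$. Since $|u^j|\le1$, \eqref{bern} and \eqref{Ubound} now yield, uniformly on $D$,
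\begin{equation}\label{basic}
\sd{\nabla^a\delta^{a'}Q_k^{l,j}}+\sd{\nabla^a\delta^{a'}z_k^{l,j}}\lesssim2^{ak}\eta_k^{a'}\sigma_kw_k(l-j),\qquad l>j,\ a\le3,\ a'\le2 .
\end{equation}
As $\tau^{-1/2}\eta_k\le2^k$, we obtain in particular $\sd{b_k^{l,j}}\lesssim2^k\sigma_kw_k(l-j)$.

\medskip\noindent\textit{Proof of (i).}
Let $X_k$ be one of the arrays in \eqref{good}, and let $p=24(d+3)$. By \eqref{basic},
\[
\sd{\nabla^a\delta^{a'}X_k^{l,j}}\lesssim2^{(a+1)k}\eta_k^{a'}w_k(l-j),\qquad a,a'\in\{0,1\}.
\]
We apply \eqref{bdg} at each point and use the Sobolev inequality $\|g\|_\infty^p\lesssim2^{kd}(\|g\|_p^p+2^{-kp}\|\nabla g\|_p^p)$. For $n'\le l$, this gives
\[
\Big\|\max_{n\le n'}\|\delta^{a'}X_k^{l|n}\|_\infty\Big\|_{L^p(\Omega)}\lesssim2^{kd/p}\eta_k^{a'}(1-\eta_k)^{1/2}e^{-c\eta_k(l-n')}.
\]
Cut the nonnegative integers into consecutive intervals of $\lceil1/\eta_k\rceil$ elements. Let $\mathcal I$ and $\mathcal I'$ be two of them, the second lying $\iota\ge0$ places after the first, and let $l^*=\max\mathcal I'$. For $n\in\mathcal I$, $l\in\mathcal I'$ and $n\le l$,
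\[
X_k^{l|n}=X_k^{l^*|n}-\sum_{l\le l'<l^*}\delta X_k^{l'|n}.
\]
Therefore the maximum of $\|X_k^{l|n}\|_\infty$ over these pairs has $L^p(\Omega)$ norm $\lesssim2^{kd/p}(1-\eta_k)^{1/2}e^{-c\iota}$. For the same pairs, the right-hand side of \eqref{good} is at least $\gamma_ke^{-c(\iota+1)/2}$. By Markov's inequality, \eqref{good} fails for one of them with probability $\lesssim2^{kd-kp/24}e^{-c\iota}$. At most $C4^k$ intervals meet $[0,N]$. Summing over $\iota$, $\mathcal I$ and $k$ gives $C2^{-k_0}$. Finally, $\sum_n\PP(\|f^n\|_{2d}>1)\le\sum_n\E\|f^n\|_{2d}^{4d}\lesssim\tau$.

\medskip\noindent\textit{Proof of (ii).}
Recall that $2^{k_2}\lesssim\tau^{-3}$. By \eqref{good},
\begin{equation}\label{Ysmall}
\|Y^n\|_{W^{1,\infty}}\lesssim\sum_{k,k'}\gamma_k\,2^{k'}\gamma_{k'}\min(\tau_k,\tau_{k'})\lesssim\sum_k2^{k/12}\tau_k^{1/2}\lesssim\eps .
\end{equation}
Also $\sqrt\tau\,\|\nabla q^n\|_\infty\le\sqrt\tau\sum_k\gamma_k\lesssim\tau^{3/8}$. Together with \eqref{qsmall}, this gives the bound on $B^n$.

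\medskip\noindent\textit{Proof of (iii).}
We have $b^{l|n+1}=b^{l|n}+b^{l,n}$ and $\E_nb^{l,n}=0$. Hence
\[
\E_nY^{n+1}=Y^n-\tau|b^{n|n}|^2+\tau^2\sum_{l=n+1}^N\sd{b^{l,n}}^2,
\]
and the last term is $\lesssim\tau$ by \eqref{schur}. Next, $\delta q^n=\delta z^{n|n}+z^{n+1,n}$, so that
\[
B^n\lesssim1+|b^{n|n}|+|\nabla z^{n+1,n}|+\tau^{-1/2}|z^{n+1,n}|.
\]
Put $\vartheta_k=(\eta_k(1-\eta_k))^{1/2}=\sqrt\tau\,2^k(1-\eta_k)\lesssim2^{-|k-k_1|}$. We use the second bound of \eqref{Ubound} for $k\le k_1$ and the first for $k>k_1$. Since $(P_kf^n)\star u_k^n=P_kf^n$, we obtain
\begin{equation}\label{innov}
\sd{z^{n+1,n}-S_{k_1}f^n}+\sqrt\tau\,\sd{\nabla z^{n+1,n}}\lesssim\sum_k\sigma_k\vartheta_k\lesssim1 .
\end{equation}
Thus the last two terms in the bound for $B^n$ have bounded conditional moments of every order. The moments of $b^{n|n}$ are bounded by \eqref{bdg} and \eqref{schur}.

\medskip\noindent\textit{Proof of (iv).}
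By \eqref{basic} and \eqref{schur},
\[
\tau^{-1}\E|\delta z^{n|n}|^2+\E|\nabla\delta z^{n|n}|^2\lesssim\sum_k\sigma_k^2\eta_k .
\]
By almost orthogonality in $L^2$, $\E\|(1-S_{k_1})f^n\|_2^2\lesssim\tau\sum_{k=k_1+1}^\infty\sigma_k^2$. These two sums, and the sum $\sum_k\sigma_k\vartheta_k$ in \eqref{innov}, tend to zero as $N\to\infty$. So each of the $N$ terms in (iv) is $o(\tau)$, uniformly in $n$.

\medskip\noindent\textit{Proof of (v).}
For $n<n'$, write $z_k^{n'|n'}-z_k^{n|n}=\sum_{n\le j<n'}z_k^{n',j}+(z_k^{n'|n}-z_k^{n|n})$. By \eqref{bdg} and \eqref{basic}, both terms have $L^{16}(\Omega)$ norm $\lesssim\min(2^{-k},|t_{n'}-t_n|^{1/2})$ at each point. The sum over $k$ is $\lesssim|t_{n'}-t_n|^{1/4}$. Kolmogorov's criterion, applied to the linear interpolant, gives the first bound.

For $g$ in the domain of $L$, we have $\|\nabla(1-S_K)g\|_2\le\min(\|\nabla g\|_2,2^{-K}\|\Delta g\|_2)$. We split $z^{n|n}$ at $k=K/2$ and use \eqref{schur} on each part. This gives $\E\|\nabla(1-S_K)q^n\|_2^2\lesssim\sum_{k>K/2}\sigma_k^2+2^{-K}$.
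\end{proof}

We now derive the equation satisfied by the frame.

\begin{lemma}\label{lem:qeq}
For $n<\min(\nu,N)$,
\begin{equation}\label{qeq}
\delta q^n=f^n+\tau\,\Delta\bar q^n\,(1-u^n)+\tau\rho^n+\tau\Delta g^n,
\end{equation}
where $g^n$ lies in the domain of $L$ and $\|\nabla g^n\|_\infty\lesssim\sqrt\tau$ if $n+1<\nu$. For all $n_0\le N$,
\begin{multline}\label{rho}
\tau\sum_{n<n_0}\E\big[\one_{n<\nu}\|\rho^n\|_2^2\big]\lesssim\lambda^2+\tau\sum_{n<n_0}\E\big[\one_{n<\nu}\|\nabla u^n\|_2^2\big]\\
+\frac{\eps^2}{\tau}\sum_{n<n_0-1}\E\big[\one_{n+1<\nu}\|\delta u^n\|_2^2\big].
\end{multline}
\end{lemma}

\begin{proof}
In this proof, an unlabelled sum runs over $k$ and $j\le n$, and $\bar Q=\bar Q_k^{n,j}$. By \eqref{Ueq},
\begin{align*}
\delta q^n&=S_{k_2}f^n+\tau\sum\big(\mu(\Delta-\lambda)\bar Q\big)\star u_k^j,\\
\Delta\bar q^n&=\sum\big(\Delta\bar Q\star u_k^j+2\nabla\bar Q''\cdot\nabla u_k^j+\bar Q''\Delta u_k^j\big).
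\end{align*}
Put $g^n=\tau^{-1}L^{-1}(1-S_{k_2})f^n$. By Lemma~\ref{lem:kernel}, $\|\nabla L^{-1}P_kf^n\|_\infty\lesssim2^{-k/2}\|f^n\|_{2d}$ for $k>k_2$. Hence $\|\nabla g^n\|_\infty\lesssim\tau^{-1}2^{-k_2/2}\le\sqrt\tau$ if $n+1<\nu$.

Define $\rho^n$ by \eqref{qeq}. By \eqref{alg2},
\[
(\mu\Delta\bar Q)\star u_k^j-(\Delta\bar Q\star u_k^j)(1-u^n)=(\mu\Delta\bar Q)''(u_k^j-u^n)-\Delta\bar Q''(u_k^j-u^n)(1-u^n).
\]
It follows that
\begin{multline*}
|\rho^n|\lesssim\Big|\sum\Delta\bar Q\,(u_k^j-u^j)\Big|+\Big|\sum\big(2\nabla\bar Q\cdot\nabla u_k^j+\bar Q\Delta u_k^j\big)\Big|+\lambda\Big|\sum(\mu\bar Q)\star u_k^j\Big|\\
+\Big|\sum\Delta\bar Q\,(u^n-u^j)\Big|.
\end{multline*}
The first three sums are martingale sums in $j$, and they are defined whether or not $n<\nu$. The spectral theorem gives
\[
2^k\|u_k^j-u^j\|_2+\|\nabla u_k^j\|_2+2^{-k}\|\Delta u_k^j\|_2\lesssim\|\nabla u^j\|_2 .
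\]
By \eqref{basic}, the $j$-th term $X^j$ of each of these three sums satisfies
\[
\big\|\sd{X^j}\big\|_2\lesssim\one_{j<\nu}\,(\lambda+\|\nabla u^j\|_2)\sum_k2^k\sigma_kw_k(n-j).
\]
The It\^o isometry and \eqref{schur} bound their contribution by the first two terms on the right of \eqref{rho}.

The last sum equals $\sum_{l<n}\Delta\bar Q^{n|l+1}\,\delta u^l$. For $l<n<\nu$, \eqref{bern} and \eqref{good} give
\[
\|\Delta\bar Q^{n|l+1}\|_\infty\lesssim\mathfrak k(n-l-1),\qquad \mathfrak k(l):=\sum_k2^k\gamma_ke^{-c\eta_kl/4}.
\]
As in \eqref{Ysmall}, $\tau\sum_{l\ge0}\mathfrak k(l)\lesssim\sum_k2^{k/24}\tau_k^{1/2}\lesssim\eps$. Young's inequality for convolutions gives the last term of \eqref{rho}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

For $n+1<\nu$ and $n<N$, we split the increment $v^n$ into a part due to the frame and a remainder $y^n$. Let
\begin{gather*}
\zeta^n=(q^n)^{-1}\delta q^n,\qquad y^n=(q^n)^{-1}v^nq^n-[\zeta^n,u^n],\\
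V^n=|\nabla y^n|+\tau^{-1/2}|y^n|,\qquad M^n=B^n(B^n+|\nabla u^n|)+|\rho^n| .
\end{gather*}
The field $y^n$ belongs to $H^1$ and is orthogonal to $u^n$. On the event $\{\nu=\infty\}$, put
\[
\mathcal X_N=\max_{n\le N}\|\nabla u^n\|_2^2+\sum_{n<N}\big(\|V^n\|_2^2+\tau\|M^n\|_2^2\big).
\]

\begin{proposition}\label{pro:energy}
If $\eps$ is small enough, then $\PP(\nu=\infty,\ \mathcal X_N>R)\lesssim\lambda^2/R$ for all $R>0$.
\end{proposition}

The proof relies on a pathwise estimate for one step, which is proved at the end of the section.

\begin{lemma}\label{lem:step}
Let $\eps$ be small enough and $n+1<\nu$. Omit the index $n$, and write $J=u\times$.
\begin{itemize}
\item[(a)] There are functions $r$ and $F$ with $|r|+\sqrt\tau|F|\lesssim\eps V+\sqrt\tau M$ such that, for all $\varphi\in H^1(D)^3$ orthogonal to $u$,
\begin{equation}\label{ueq}
\frac1{2\tau}\big((1-J)y,\varphi\big)+(\nabla u+\theta\nabla y+r,\nabla\varphi)=(F,\varphi).
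\end{equation}
\item[(b)] $|\delta u|\lesssim|y|+\tau M$.
\item[(c)] There is $c_0>0$ such that, for every Lipschitz function $\psi$ with $1\le\psi\le2$ and $|\nabla\psi|\le1$,
\[
\int_D\psi|\nabla u^{n+1}|^2+c_0\|V\|_2^2\le\int_D\psi|\nabla u^n|^2+C\tau\|M\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:energy}]
Let $\psi^n=1+\kappa Y^n$, where $\kappa$ is chosen below. By Proposition~\ref{pro:frame}(ii), $\psi^n$ is an admissible weight for $n<\nu$ if $\kappa\eps$ is small. Put
\[
\mathcal E_n=\one_{n<\nu}\int_D\psi^n|\nabla u^n|^2,\qquad \mathcal D_n=\one_{n+1<\nu}\big(c_0\|V^n\|_2^2+\tau\|M^n\|_2^2\big).
\]
Apply Lemma~\ref{lem:step}(c) with the weight $\psi^{n+1}$. With a constant $C_1$ independent of $\kappa$, we get
\[
\mathcal E_{n+1}+\mathcal D_n\le\one_{n<\nu}\Big(\int_D\big(\psi^{n+1}+C_1\tau(B^n)^2\big)|\nabla u^n|^2+C_1\tau\big(\|B^n\|_4^4+\|\rho^n\|_2^2\big)\Big).
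\]
When $\nu=n+1$, this holds because the right-hand side is nonnegative. By Proposition~\ref{pro:frame}(iii),
\[
\E_n\big[\psi^{n+1}+C_1\tau(B^n)^2\big]\le\psi^n+(CC_1-\kappa)\tau|b^{n|n}|^2+C(\kappa+C_1)\tau .
\]
We fix $\kappa=CC_1$, which does not depend on $k_0$ or $N$. Since $u^n$ is $\mathcal F_{t_n}$-measurable,
\begin{equation}\label{super}
\E_n[\mathcal E_{n+1}+\mathcal D_n]\le\mathcal E_n+\E_nZ_n,\qquad Z_n:=C\tau\big(\mathcal E_n+\|B^n\|_4^4+\one_{n<\nu}\|\rho^n\|_2^2\big).
\end{equation}
By \eqref{rho}, Lemma~\ref{lem:step}(b) and Proposition~\ref{pro:frame}(iii),
\[
\sum_{n<n_0}\E Z_n\lesssim\lambda^2+\tau\sum_{n<n_0}\E\mathcal E_n+\eps^2\sum_{n<n_0-1}\E\mathcal D_n .
\]
All these expectations are finite, by induction on $n_0$. We sum \eqref{super}, absorb the last term for small $\eps$, and apply the discrete Gronwall lemma. This yields
\[
\max_n\E\mathcal E_n+\sum_n\E\mathcal D_n+\sum_n\E Z_n\lesssim\lambda^2 .
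\]
By \eqref{super}, $\mathcal E_n+\E_n\sum_{n\le j<N}Z_j$ is a nonnegative supermartingale. The maximal inequality gives $\PP(\max_n\mathcal E_n>R)\lesssim\lambda^2/R$, and Markov's inequality applies to $\sum_n\mathcal D_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $\Gamma=q^{-1}\nabla q$ and $\bar\Gamma=q^{-1}\nabla\bar q=\Gamma+\theta(\Gamma\zeta+\nabla\zeta)$. We have
\[
|\Gamma|+|\bar\Gamma|+|\nabla\zeta|\lesssim B,\qquad |\zeta|\lesssim\sqrt\tau B\lesssim\eps .
\]

\noindent\textit{Step 1: the scheme in the moving frame.}
We test \eqref{scheme} with $q\varphi q^{-1}$, whose gradient is $q(\nabla\varphi+[\Gamma,\varphi])q^{-1}$. Since $q^{-1}Aq=[q^{-1}f,u]$, equations \eqref{qeq} and \eqref{alg1} give
\[
(1-J)\,q^{-1}(v-A)q=(1-J)y+2\tau[q^{-1}\Delta\bar q,u]+\tau(1-J)[q^{-1}(\rho+\Delta g),u].
\]
Differentiating $m+\theta v=q(u+\theta[\zeta,u]+\theta y)q^{-1}$, we find
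\[
q^{-1}\nabla(m+\theta v)\,q=\nabla u+\theta\nabla y+[\bar\Gamma,u]+r_0,
\]
where $r_0=\theta\big([\zeta,\nabla u]+[\Gamma,[\zeta,u]]-[\Gamma\zeta,u]+[\Gamma,y]\big)$. Thus $|r_0|\lesssim\sqrt\tau M+\eps V$.

Now $q^{-1}\Delta\bar q=\operatorname{div}\bar\Gamma+\Gamma\cdot\bar\Gamma$, and the normal component of $\bar\Gamma$ vanishes on $\partial D$. Hence the second derivatives of $q$ cancel:
\[
\big([q^{-1}\Delta\bar q,u],\varphi\big)+\big([\bar\Gamma,u],\nabla\varphi\big)=\Big([\Gamma\cdot\bar\Gamma,u]-\sum_{i=1}^d[\bar\Gamma_i,\partial_iu],\varphi\Big).
\]
The term containing $\Delta g$ has the form $(\Theta\Delta g,\varphi)$, where $\Theta$ is a smooth matrix function of $(q,u)$. It equals $-(\Theta\nabla g,\nabla\varphi)-(\nabla\Theta\cdot\nabla g,\varphi)$. This is clear for bounded $\varphi\in H^1$, and extends to all of $H^1$ by density.

After division by $2\tau$, we obtain \eqref{ueq} with $r=r_0-\Theta\nabla g$. The function $F$ collects the terms without a derivative on $\varphi$. These come from $I(m)$, $\rho$, the last display, $\nabla\Theta\cdot\nabla g$, and the pairing with $[\Gamma,\varphi]$. Therefore $|F|\lesssim M+B(|\nabla y|+|r_0|)$, which proves (a).

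\medskip\noindent\textit{Step 2: the projection.}
Let $\hat u=(q^{n+1})^{-1}(m+v)q^{n+1}$. Then $|\hat u|\ge1$ and $u^{n+1}=\hat u/|\hat u|$. The map $x\mapsto x/|x|$ is $1$-Lipschitz outside the unit ball, a fact used in this context since \cite{A97}. So $|\delta u|\le|\hat u-u|$ and $|\nabla u^{n+1}|\le|\nabla\hat u|$. As $q^{n+1}=q(1+\zeta)$, an expansion gives
\[
\hat u=u+y+\tilde y+h,\qquad \tilde y=(1+\zeta)^{-1}y(1+\zeta)-y,\qquad h=(1+\zeta)^{-1}[\zeta,u]\zeta .
\]
The remainders satisfy $|\tilde y|\lesssim|y|$ and
\begin{equation}\label{rem}
|\nabla\tilde y|\lesssim\sqrt\tau BV,\qquad |h|\lesssim\tau B^2,\qquad |\nabla h|+|\nabla(\Pi_uh)|\lesssim\sqrt\tau M .
\end{equation}
This proves (b).

\medskip\noindent\textit{Step 3: the energy inequality.}
Denote by $\mathcal O$ any function bounded by $C(\eps V^2+\sqrt\tau MV+\tau M^2)$. Let $w=y+\Pi_uh$. Since $u\cdot\partial_iu=0$,
\[
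\nabla u\cdot\nabla(h-\Pi_uh)=(h\cdot u)|\nabla u|^2=\mathcal O .
\]
By \eqref{rem}, $|\nabla u||\nabla\tilde y|\lesssim\sqrt\tau MV$ and $|\nabla\tilde y|\lesssim\eps V$. Consequently
\begin{equation}\label{expand}
|\nabla\hat u|^2=|\nabla u|^2+2\nabla u\cdot\nabla w+|\nabla y|^2+\mathcal O .
\end{equation}
We take $\varphi=2\psi w$ in \eqref{ueq}. We have $|w|\lesssim\sqrt\tau V+\tau M$, $|\nabla w-\nabla y|\lesssim\sqrt\tau M$, $|\nabla u|\le M$ and $\sqrt\tau\le\eps$. So all the terms containing $r$, $F$ or $\nabla\psi$ are of type $\mathcal O$, and so are $\tau^{-1}|y||h|$ and $|\nabla y||\nabla(\Pi_uh)|$. What remains is
\[
\int_D\psi\big(\tau^{-1}|y|^2+2\nabla u\cdot\nabla w+2\theta|\nabla y|^2\big)=\int_D\mathcal O .
\]
Combining this with \eqref{expand}, we get
\[
\int_D\psi\big(|\nabla\hat u|^2+(2\theta-1)|\nabla y|^2+\tau^{-1}|y|^2\big)=\int_D\psi|\nabla u|^2+\int_D\mathcal O .
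\]
Since $\theta>\frac12$, Young's inequality gives (c) for small $\eps$.
\end{proof}

On $\{\nu=\infty\}$ we have $|\nabla m^n|\lesssim|\nabla u^n|+|\nabla q^n|$. We choose first $k_0$ and then $R$ in Propositions~\ref{pro:frame} and \ref{pro:energy}. This shows that
\begin{equation}\label{bddprob}
\|\nabla m^n\|_2\quad\text{and}\quad\tau\sum_{j<N}\|\nabla m^j\|_2^2\quad\text{are bounded in probability, uniformly in $N$ and $n$.}
\end{equation}

\section{Tightness}\label{sec:tight}

Let $\hat m_N$ be the piecewise linear interpolant of $(m^n)$. Fix a countable set of smooth test functions that is dense in $C^1(\bar D)^3$. Let $\Lambda(m)\in\R^{\mathbb N}$ be the list of the values $\Lambda(m;t,\varphi)$, for $\varphi$ in this set and rational $t\in[0,T]$. We work in the Polish space $E=C([0,T];L^2(D)^3)\times\R^{\mathbb N}$. Let $\mathcal G\subset E$ be the set of pairs $(m,\Lambda(m))$ with $m\in L^2(0,T;H^1(D;\mathbb S^2))$.

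\begin{proposition}\label{pro:tight}
The laws of $(\hat m_N,\Lambda(m_N))$ are tight in $E$, and each of their limits is carried by $\mathcal G$.
\end{proposition}

Let $\alpha>0$. By Propositions~\ref{pro:frame} and \ref{pro:energy}, we can choose $k_0$, then $R$ and integers $K_1<K_2<\cdots$, with the following property. For all large $N$, the event $\Omega_N$ defined by
\begin{gather*}
\nu=\infty,\qquad \mathcal X_N\le R,\qquad \|q^{n'}-q^n\|_2\le R|t_{n'}-t_n|^{1/8}\quad\text{for all }n,n',\\
\tau\sum_{n<N}\|\nabla(1-S_{K_i})q^n\|_2^2\le2^{-i}\quad\text{for all }i
\end{gather*}
has probability at least $1-\alpha$. The proposition reduces to a deterministic statement.

\begin{lemma}\label{lem:compact}
Along any sequence $N\to\infty$, choose one sample point in each $\Omega_N$. Then the corresponding points $(\hat m_N,\Lambda(m_N))$ have a subsequence that converges in $E$ to a point of $\mathcal G$.
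\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pro:tight}]
Let $\mathcal A_N\subset E$ be the closure of the image of $\Omega_N$. Let $\mathcal A$ be the set of all subsequential limits of sequences $x_N\in\mathcal A_N$. By Lemma~\ref{lem:compact} and a diagonal argument, $\mathcal A$ is a compact subset of $\mathcal G$, and $\sup_{x\in\mathcal A_N}\operatorname{dist}(x,\mathcal A)\to0$. Thus, for large $N$, any given neighbourhood of $\mathcal A$ contains $(\hat m_N,\Lambda(m_N))$ with probability at least $1-\alpha$. Since $E$ is Polish and $\alpha$ is arbitrary, the laws are tight. By the portmanteau theorem, every limit gives mass at least $1-\alpha$ to $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $q_N$ and $u_N$ be the piecewise constant interpolants. We extract subsequences without further mention.

\medskip\noindent\textit{Step 1: compactness.}
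By \eqref{qsmall} and the Arzel\`a--Ascoli theorem, $q_N$ converges uniformly to a continuous function $q$. Then $\nabla S_{K_i}q_N$ converges for each $i$. The last condition in the definition of $\Omega_N$ shows that $\nabla q_N\to\nabla q$ strongly in $L^2((0,T)\times D)$.

By Lemma~\ref{lem:step}(b), $\sum_n\tau^{-1}\|\delta u^n\|_2^2\lesssim R$. Also $\|\nabla u^n\|_2^2\le R$. Hence $u_N\to u$ in $L^\infty(0,T;L^2)$, where $u\in C([0,T];L^2)$ and $|u|=1$, and $\nabla u_N\rightharpoonup\nabla u$ weakly in $L^2$.

It follows that $m_N$ and $\hat m_N$ converge to $m=quq^{-1}$ in $L^\infty(0,T;L^2)$, and that $\nabla m_N\rightharpoonup\nabla m$ weakly in $L^2$. This suffices for every term of $\Lambda$ except $|\nabla m|^2m$.

\medskip\noindent\textit{Step 2: the quadratic term for $u$.}
We use the wedge product argument of \cite{Chen,AS}. By \eqref{ueq} and the bound $\mathcal X_N\le R$, for test functions orthogonal to $u_N$,
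\[
\int_0^T(\nabla u_N,\nabla\varphi)\dd t=\int_0^T\big[(F_N,\varphi)-(r_N,\nabla\varphi)\big]\dd t .
\]
Here $F_N=F-\frac1{2\tau}(1-J)y$ is bounded in $L^2((0,T)\times D)$, and $r_N=\theta\nabla y+r$ tends to zero in that space. Let $F_\infty$ be a weak limit of $F_N$, and let $\Phi$ be smooth on $[0,T]\times\bar D$. Taking $\varphi=u_N\times\Phi$ and passing to the limit, we get
\[
\int_0^T(\nabla u,u\times\nabla\Phi)\dd t=\int_0^T(F_\infty,u\times\Phi)\dd t .
\]
This identity extends to $\Phi\in L^2(0,T;H^1)$. Replacing $\Phi$ by $\Phi\times u$ gives
\[
\int_0^T(\nabla u,\nabla(\Pi_u\Phi))\dd t=\int_0^T(F_\infty,\Pi_u\Phi)\dd t .
\]
On the other hand, the choice $\varphi=\Pi_{u_N}\Phi$ shows that $\int_0^T(\nabla u_N,\nabla(\Pi_{u_N}\Phi))\dd t$ converges to the same right-hand side. For any unit vector field $u$ in $H^1$,
\[
(\nabla u,\nabla(\Pi_u\Phi))=(\nabla u,\nabla\Phi)-(|\nabla u|^2u,\Phi).
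\]
We conclude that
\begin{equation}\label{nodefect}
\int_0^T(|\nabla u_N|^2u_N,\Phi)\dd t\longrightarrow\int_0^T(|\nabla u|^2u,\Phi)\dd t .
\end{equation}
Since $|\nabla u_N|^2$ is bounded in $L^\infty(0,T;L^1)$, \eqref{nodefect} remains true for continuous $\Phi$, and with $T$ replaced by any $t\le T$.

\medskip\noindent\textit{Step 3: the quadratic term for $m$.}
With $\Gamma_N=q_N^{-1}\nabla q_N$, we have
\[
|\nabla m_N|^2m_N\cdot\varphi=\big|\nabla u_N+[\Gamma_N,u_N]\big|^2\,u_N\cdot(q_N^{-1}\varphi q_N).
\]
The function $q_N^{-1}\varphi q_N$ converges uniformly, and $[\Gamma_N,u_N]$ converges strongly in $L^2$. We expand the square. The term with $|\nabla u_N|^2$ converges by \eqref{nodefect}. Each of the other two terms is the product of a weakly and a strongly convergent sequence in $L^2$. Hence $\Lambda(m_N)\to\Lambda(m)$.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

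For a smooth function $\varphi$, put $\mathcal M_N(t)=\int_0^t(m_N\times G\dd W,\varphi)$.

\begin{proposition}\label{pro:cons}
For every $t\in[0,T]$,
\[
(m_N(t)-m_0,\varphi)-\Lambda(m_N;t,\varphi)-\mathcal M_N(t)\longrightarrow0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
On $\{\nu=\infty\}$, the identity $v=q([\zeta,u]+y)q^{-1}$ gives
\[
|v^n-A^n|\lesssim|y^n|+|\delta q^n-f^n|,\qquad |\nabla v^n|\lesssim V^n+\sqrt\tau M^n+|\nabla\delta q^n| .
\]
We apply Propositions~\ref{pro:frame}(iv) and \ref{pro:energy} for fixed $k_0$, and then let $k_0\to\infty$ in Proposition~\ref{pro:frame}(i). This shows that
\begin{equation}\label{vsmall}
\sum_{n<N}\big(\|v^n-A^n\|_2^2+\tau\|\nabla v^n\|_2^2\big)\longrightarrow0\quad\text{in probability}.
\end{equation}

We test \eqref{scheme} with $\frac12(\Pi_m\varphi-m\times\varphi)$, where $m=m^n$. This gives
\[
\big(v^n-A^n-\tau\Pi_mI(m),\varphi\big)=-\tau\big(\nabla(m+\theta v^n),\nabla(\Pi_m\varphi-m\times\varphi)\big).
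\]
The right-hand side equals
\[
\tau\Big[-(\nabla m+m\times\nabla m,\nabla\varphi)+(|\nabla m|^2m,\varphi)\Big]+O\big(\tau\|\nabla v^n\|_2(1+\|\nabla m\|_2)\big).
\]
By \eqref{bddprob} and \eqref{vsmall}, the sum of the errors tends to zero in probability.

It remains to treat the projection. For $x\perp m$, let $\Psi(x)=\frac{m+x}{|m+x|}-m-x$. Then $\delta m^n=v^n+\Psi(v^n)$, and
\[
|\Psi(x)-\Psi(x')|\lesssim(|x|+|x'|)|x-x'|,\qquad \big|\Psi(x)+\tfrac12|x|^2m\big|\lesssim|x|^3 .
\]
We have $\sum_n\E\|A^n\|_2^2\lesssim1$ and $\sum_n\E\|A^n\|_3^3\lesssim\sqrt\tau$. With \eqref{vsmall}, this shows that $\sum_n\|\Psi(v^n)+\frac12|A^n|^2m^n\|_1\to0$ in probability. Finally,
\[
\E_n\big[-\tfrac12|A^n|^2m^n\big]=-\frac\tau2\sum_i|m^n\times G_i|^2m^n=\tau(\mathrm{Id}-\Pi_{m^n})I(m^n).
\]
Tested against $\varphi$, the differences between $-\frac12|A^n|^2m^n$ and these conditional expectations sum to a martingale of variance $O(\tau)$. We now sum over $n<\lfloor t/\tau\rfloor$. The last, incomplete step is negligible by \eqref{bddprob}.
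\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Proposition~\ref{pro:tight} and the theorems of Prokhorov and Skorokhod, along a subsequence there are copies of $(\hat m_N,\Lambda(m_N),(\beta_i)_i)$ that converge almost surely in $E\times C([0,T])^{\mathbb N}$. The limit has the form $(\tilde m,\Lambda(\tilde m),(\tilde\beta_i)_i)$, with $(\tilde m,\Lambda(\tilde m))\in\mathcal G$. Let $\tilde m_N$ be the piecewise constant process with the same nodal values as the copy of $\hat m_N$. It has the law of $m_N$. Since $\tilde m$ is continuous, $\sup_t\|\tilde m_N(t)-\tilde m(t)\|_2\to0$ almost surely. All these functions have modulus one, so the convergence stated in the theorem follows by dominated convergence. The last assertions of the theorem follow from \eqref{bddprob}, because balls of $H^1$ are closed in $L^2$.

We identify the stochastic integral by the method of \cite{BO}. Equip the new space with the augmented filtration generated by $\tilde m$ and the $\tilde\beta_i$. The increments of the $\beta_i$ after time $t$ are independent of the past of $m_N$ and $W$. This property passes to the limit, so $\tilde W=\sum_i\tilde\beta_ie_i$ is a cylindrical Wiener process for this filtration.

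Let $\varphi$ belong to the countable set of Section~\ref{sec:tight}, and put
\[
\tilde{\mathcal M}(t)=(\tilde m(t)-m_0,\varphi)-\Lambda(\tilde m;t,\varphi).
\]
By Proposition~\ref{pro:cons}, the values of $\mathcal M_N$ at rational times converge in law to those of $\tilde{\mathcal M}$, jointly with $m_N$ and the $\beta_i$. The processes
\[
\mathcal M_N,\qquad \mathcal M_N^2-\int_0^\cdot\sum_i(m_N\times G_i,\varphi)^2\dd s,\qquad \mathcal M_N\beta_i-\int_0^\cdot(m_N\times G_i,\varphi)\dd s
\]
are martingales, with moments of every order bounded uniformly in $N$. Hence the corresponding limit processes are martingales, first at rational times and then, by continuity, at all times. It follows that $\tilde{\mathcal M}-\int_0^\cdot(\tilde m\times G\dd\tilde W,\varphi)$ has zero quadratic variation, and therefore vanishes. By density, this holds for every smooth $\varphi$. Thus $\tilde m$ is a martingale solution.
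\end{proof}

\section{Admissible noises}\label{sec:noises}

\begin{proof}[Proof of Theorem~\ref{noises}]
Let $\mathcal K$ be the kernel of $P_k$, $k\ge1$. It satisfies $\int_D\mathcal K(x,y)\dd y=0$.

\medskip\noindent\textit{Case (a).}
The function $G$ is bounded. By concavity, $\varpi(s)\le(1+2^ks)\varpi(2^{-k})$. Then \eqref{kernel} gives $\|P_kG\|_\infty\lesssim\varpi(2^{-k})$, which is square summable.

\medskip\noindent\textit{Case (b).}
Here $|G|^2=\mathcal C(0)$. By Bochner's theorem, $\mathcal C(x)=\int e_\omega(x)\,\varrho(\mathrm d\omega)$, where $e_\omega(x)=e^{\ii\omega\cdot x}$ and $\varrho$ is a finite positive measure. Hence $|P_kG(x)|^2=\int|P_ke_\omega(x)|^2\varrho(\mathrm d\omega)$. It suffices to prove
\begin{equation}\label{wave}
\|P_ke_\omega\|_\infty\lesssim\min\big(2^{-k}|\omega|,\ (2^k/|\omega|)^{1/2}\big),
\end{equation}
since the sum over $k$ of the squares of the right-hand side is bounded uniformly in $\omega$.

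The first bound follows as in case (a), and it implies the second when $|\omega|\le\pi2^k$. If $|\omega|>\pi2^k$, let $h=\pi\omega/|\omega|^2$, and extend $\mathcal K(x,\cdot)$ by zero. As $e_\omega(h)=-1$,
\[
|P_ke_\omega(x)|\le\frac12\int_{\R^d}|\mathcal K(x,y+h)-\mathcal K(x,y)|\dd y .
\]
If both $y$ and $y+h$ lie in $D$, Lemma~\ref{lem:kernel} bounds the integrand by a constant times
\[
2^{kd}\min\big(2^k|h|,(1+2^k|x-y|)^{-2d-2}\big)\le2^{kd}(2^k|h|)^{1/2}(1+2^k|x-y|)^{-d-1}.
\]
If only one of them lies in $D$, then $y$ is within distance $|h|$ of $\partial D$. By \eqref{kernel}, this layer contributes $O(2^k|h|)$. This proves \eqref{wave}.

\medskip\noindent\textit{The converse.}
Let $G_0$ be the operator acting on each component, let $m$ be a solution, and let $\tilde I$ be the process that replaces $I(m)$. We apply It\^o's formula to the finite-dimensional process $\|S_km\|_2^2$. The drift of the equation is tested against $S_k^2m$. Since $\|S_k^2m\|_\infty\lesssim1$ and $\|\nabla S_k^2m\|_2\le\|\nabla m\|_2$, it contributes at most $C(\|\nabla m\|_2^2+\|\tilde I\|_1)$, uniformly in $k$.

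Let $T^*>0$ be the minimum of $T$ and the first time at which the time integral of $\|\nabla m\|_2^2+\|\tilde I\|_1$ reaches $1$. As $\|S_km\|_2^2\le|D|$, we obtain
\[
\E\int_0^{T^*}\sum_i\|S_k(m\times G_i)\|_2^2\dd t\le C .
\]
Let $k\to\infty$ and use Fatou's lemma. Since $|m|=1$, the sum $\sum_i\|m\times G_i\|_2^2$ is twice the squared Hilbert--Schmidt norm of $G_0$. As $\E T^*>0$, this norm is finite.
\end{proof}

\end{document}
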